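\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\xibar}{\overline{\xi}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sptag}[1]{\href{https://stacks.math.columbia.edu/tag/#1}{Tag~#1}}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

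\title{Scheme-theoretic images and descent of smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Emerton and Gee on the algebraicity of
the scheme-theoretic image of a proper morphism whose target is a possibly
non-algebraic stack. The proof also removes two hypotheses: the morphism need
not be separated, and its target need not admit versal rings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem
of~\cite{EG}. In that work Emerton and Gee attach a scheme-theoretic image
$\cZ\subseteq\cF$ to a morphism of stacks $\xi:\cX\to\cF$ in which only the
source is known to be algebraic, and give a criterion for $\cZ$ to be algebraic.
They use the criterion to prove that the moduli stack of \'etale
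$\varphi$-modules is Ind-algebraic.

Our proof rests on one observation: \emph{smoothness over $\cZ$ can be tested
after pulling back to~$\cX$}. This yields both a smooth atlas for $\cZ$ and the
minimality property of~$\cZ$.

\subsection{The algebraicity theorem}
Throughout, $S$ is a locally Noetherian scheme such that $\cO_{S,s}$ is a
$G$-ring for each finite type point $s$, and ``stack'' means stack in groupoids
on the big \'etale site of~$S$. We label Artin's axioms for a category fibred in
groupoids over $S$ as in~\cite{EG}:
\begin{enumerate}[label={[\arabic*]}]
\item preservation of limits;
\item (a) the Rim--Schlessinger condition, and\\
(b) existence of an effective Noetherian versal ring at each finite type point;
\item representability of the diagonal by algebraic spaces;
\item openness of versality.
\end{enumerate}
Axiom~[2] is spelled out in Definition~\ref{df:axiom 2}, and the
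scheme-theoretic image in Definition~\ref{df:image}. We prove the following
theorem in Subsection~\ref{subsec:proof}.

\begin{theorem}\label{thm:main}
Let $\cF$ be a stack over $S$ whose diagonal is representable by algebraic
spaces and locally of finite presentation. Let $\cX$ be an algebraic stack
locally of finite presentation over $S$, and let $\xi:\cX\to\cF$ be
quasi-compact and universally closed \textup{(}for instance, proper\textup{)}.
If the scheme-theoretic image $\cZ$ of $\xi$ satisfies~\textup{[2]}, then the
following hold.
\begin{enumerate}
\item $\cZ$ is an algebraic stack, locally of finite presentation over $S$.
\item $\cZ\into\cF$ is a closed immersion.
\item $\xi$ induces a scheme-theoretically surjective morphism
$\xibar:\cX\to\cZ$, which is proper if $\xi$ is.
\item If $\xi$ factors through a monomorphism $\cF'\into\cF$ which is
representable by algebraic spaces and locally of finite type, then
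$\cZ\subseteq\cF'$.
\end{enumerate}
\end{theorem}

This contains \cite[Thm.~1.1.1]{EG}, in which $\xi$ is proper, $\cF$ is assumed
to admit versal rings at all finite type points, and the monomorphism in~(4) is
of finite type. It also contains the variant \cite[Thm.~3.2.34]{EG}, in which
the finiteness hypothesis is that $\cF$ satisfies~[1]; see
Remark~\ref{rem:variant}. By that remark, the case $\cZ=\cF$ gives the following
extension of \cite[Cor.~1.1.2]{EG}.

\begin{cor}
A stack satisfying \textup{[1]}, \textup{[2]} and \textup{[3]} is algebraic if
it is the scheme-theoretic image of a quasi-compact, universally closed morphism
to it from an algebraic stack locally of finite presentation over~$S$.
\end{cor}

\subsubsection{Some remarks on the proof}
Artin's algebraisation theorem, which is the one substantial result that we
quote, provides a morphism $U\to\cZ$ that is versal at a prescribed point~$u$.
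Its pull-back $U\times_\cZ\cX\to\cX$ is smooth along the fibre over $u$. Since
$\xi$ is universally closed, this pull-back becomes smooth everywhere after
shrinking~$U$. These steps also occur in~\cite{EG}. The difficulty is to show
that $U\to\cZ$ is itself smooth.

By definition, every Artinian point of $\cZ$ of finite type over $S$ factors
through a Noetherian scheme $\Spec B$ over which $\xi$ is scheme-theoretically
dominant. A short argument with the Jacobian criterion and Nakayama's lemma
shows that smoothness descends along $\cX\times_\cF\Spec B\to\Spec B$
(Lemma~\ref{lem:descent}). Thus $U\to\cZ$ is smooth over all these Artinian
points, and so is smooth (Proposition~\ref{prop:test}). The same proposition,
applied to $\cF'\into\cF$, gives part~(4).

\subsection{The relationship with earlier work}
The proof in~\cite{EG}, which is modelled on an argument of
Artin~\cite[\S3]{Ar69}, is the only earlier one that we know of. Its descent
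step \cite[Lem.~3.2.36]{EG} applies to morphisms already known to be
\emph{unramified}. To reach that situation, Emerton and Gee factor a versal
chart through an algebraic stack unramified over $\cZ$, by extracting a smooth
open subgroupoid from $U\times_\cZ U$ \cite[Lems.~2.6.4, 2.6.6]{EG}. They repeat
this for a second chart at each nearby point, prove that $\xi$ is
scheme-theoretically dominant over the second chart \cite[Lem.~3.2.32]{EG}, and
compare the two charts. Proposition~\ref{prop:test} replaces all of this.

Much of the preparatory material also becomes unnecessary. In~\cite{EG} one
first proves that $\cZ$ is an \'etale stack \cite[Lems.~3.2.17--3.2.20]{EG}.
That step uses Cohen rings, the theorem on formal functions for proper algebraic
stacks, and a homogeneity property of $\cF$ deduced from its pro-Artinian versal
rings \cite[Cor.~2.7.3]{EG}. We construct the atlas first, and read off the
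stack property from it. None of these three tools is then needed, which is why
the hypotheses can be weakened.

We have kept several ideas from~\cite{EG}. One is the shrinking of $U$ described
above. Another is the final step in the proof of Lemma~\ref{lem:descent}, where
closedness and dominance together force a closed immersion to be an isomorphism;
this comes from the proof of \cite[Lem.~3.2.36]{EG}. The deduction of~(2)
from~(1) in Theorem~\ref{thm:main} follows \cite[Prop.~3.2.33]{EG}.
Lemma~\ref{lem:versal} is known, and the proof that we include is that of Hall
and Rydh~\cite[\S2]{HR}; see also \cite[Lem.~2.4.7]{EG}.

Lemma~\ref{lem:descent} is an elementary relative of the theorems of
Ferrand~\cite{Fe} and Raynaud--Gruson \cite[Seconde partie, \S1]{RG} on descent
of flatness along non-flat morphisms, and we claim no novelty for its statement.
Our contribution is its use together with the definition of~$\cZ$. Universal
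closedness takes the place of properness in a similar way in Rydh's work on
flatification~\cite[\S1]{Ry}.

\subsection{The organisation of the paper}
Section~\ref{sec:smooth} contains two criteria for smoothness, one coming from
versality and the other from descent. In Section~\ref{sec:images} we recall the
definition of $\cZ$ and prove Theorem~\ref{thm:main}. The examples in
Section~\ref{sec:examples} illustrate the descent step. No result of~\cite{EG}
is used in any proof.

\subsection{Notation and conventions}
Our terminology is that of~\cite{Stacks}; in particular, algebraic stacks are
not assumed to be quasi-separated. An \'etale stack which satisfies~[3] and
admits a smooth surjection from a scheme is algebraic
\cite[\sptag{076U}]{Stacks}. Over $S$, ``locally of finite type'' and ``locally
of finite presentation'' mean the same thing. We will use the following standard
facts.

\subsubsection{Finite type points}\label{sss:ft}
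Every non-empty closed subset of a scheme contains a finite type point
\cite[\sptag{02J4}]{Stacks}, and so does every non-empty open subset. Hence an
open or closed subset containing all the finite type points is the whole scheme.

A \emph{test scheme} is a local Artinian scheme $\Spec A$ of finite type
over~$S$. We call $A$ a \emph{test ring}, or a \emph{test field} if it is a
field. An Artinian local $\cO_S$-algebra is a test ring precisely when its
residue field is a test field. The finite type points of a scheme locally of
finite type over $S$ are those whose residue fields are test fields.

\subsubsection{The infinitesimal criterion}\label{sss:inf}
Let $V\to W$ be a morphism of schemes locally of finite type over $S$, and let
$v\in V$. By \cite[17.14.2]{EGA}, this morphism is smooth at $v$ if and only if
a dotted arrow exists in every commutative diagram
\[
\xymatrix{\Spec A\ar[r]\ar[d] & V\ar[d]\\ \Spec A'\ar[r]\ar@{-->}[ur] & W}
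\]
in which $A'\to A$ is a surjection of Artinian local rings, and the top arrow
sends the closed point to $v$ and induces an isomorphism of residue fields.

\subsubsection{Limits}\label{sss:limits}
Every affine $S$-scheme $T$ is a cofiltered limit of affine schemes $T_i$ of
finite type over $S$ \cite[\sptag{09MV}, \sptag{01Z6}]{Stacks}. If $\cG$ is an
algebraic stack locally of finite type over $S$, then any $T\to\cG$ factors
through some $T_i$ (cf.\ \cite[Prop.~4.15]{LMB}). Indeed, choose a smooth
surjection $W\to\cG$ from a scheme, and an affine \'etale cover $T'\to T$ over
which the morphism lifts to $W$. The cover, the lift, and the descent datum
$T'\times_TT'\to W\times_\cG W$ are all defined over some $T_i$, and for large
$i$ they satisfy the identities needed to define a morphism $T_i\to\cG$.

A category fibred in groupoids is \emph{limit preserving on objects} if each of
its objects over a cofiltered limit of affine $S$-schemes is isomorphic to the
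pull-back of an object over one of the terms.

\subsubsection{Base change}\label{sss:bc}
From now on $\cF$ is a stack as in Theorem~\ref{thm:main}. Given morphisms
$\cG\to\cF$ and $T\to\cF$, with $T$ a scheme, we write $\cG_T:=\cG\times_\cF T$,
or $\cG_B$ when $T=\Spec B$. Properties of $\cG\to\cF$ are defined by imposing
them on all the morphisms $\cG_T\to T$. The morphism $\cG_T\to\cG\times_ST$ is a
base change of the diagonal of $\cF$. So if $\cG$ is an algebraic stack (resp.\
algebraic space) locally of finite type over $S$, then $\cG_T$ is an algebraic
stack (resp.\ algebraic space) locally of finite type over~$T$.

\subsubsection{Dominance}\label{sss:dom}
A quasi-compact morphism of algebraic stacks is \emph{scheme-theoretically
dominant} if the only closed substack of the target through which it factors is
the target itself, and \emph{scheme-theoretically surjective} if it is also
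surjective. These conditions can be checked smooth locally on the target; see
\cite[\sptag{0CMH}]{Stacks}. For a morphism $\cY\to\Spec B$, and a smooth
surjection $\Spec C\to\cY$, scheme-theoretic dominance says that $B\to C$ is
injective. It is therefore preserved by flat base change, and implies that the
image is dense. In particular, a closed, scheme-theoretically dominant morphism
$\cY\to\Spec B$ is surjective.

\section{Criteria for smoothness}\label{sec:smooth}

\subsection{Versal charts}
In this subsection $\cZ$ is any full subcategory of $\cF$ which is fibred in
groupoids over $S$; it need not be a stack. Fibre products over $\cZ$ agree with
those over~$\cF$.

\begin{df}
Let $U$ be an $S$-scheme, and let $u\in U$ be a point whose residue field is a
test field. A morphism $U\to\cZ$ is \emph{versal at $u$} if it has the lifting
property of~\ref{sss:inf}, with $(U,u,\cZ)$ in place of $(V,v,W)$. Here the
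square is $2$-commutative, and the lifting must be compatible with the given
$2$-isomorphism.
\end{df}

\begin{df}\label{df:axiom 2}
Axiom~[2] for $\cZ$ consists of the following two conditions.
\begin{enumerate}[(a)]
\item For all morphisms of test rings $A'\to A\leftarrow A_0$ with $A'\to A$
surjective, the functor $\cZ(A'\times_AA_0)\to\cZ(A')\times_{\cZ(A)}\cZ(A_0)$ is
an equivalence.
\item For each test field $k$, each $x\in\cZ(k)$ extends to a morphism
$\Spec R\to\cZ$ which is versal at the closed point, where $R$ is a complete
Noetherian local $\cO_S$-algebra with residue field~$k$.
\end{enumerate}
\end{df}

We use Artin's algebraisation theorem (\cite{Ar69}; see also~\cite{CdJ}) in the
following form, which is \cite[\sptag{07XH}]{Stacks}. The same result is used
in~\cite{EG}. It is our only use of the $G$-ring hypothesis.

\begin{theorem}[Artin]\label{thm:artin}
Suppose that $\cZ$ is limit preserving on objects and
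satisfies~\textup{[2](b)}. Let $k$ be a test field and $x\in\cZ(k)$. Then there
are a scheme $U$ of finite type over $S$, a point $u\in U$ with residue field
$k$, and a morphism $U\to\cZ$ which is versal at $u$ and whose restriction to
$u$ is isomorphic to~$x$.
\end{theorem}

\begin{lemma}\label{lem:versal}
Suppose that $\cZ$ satisfies~\textup{[2](a)}. Let $U$ be a scheme and $\cW$ an
algebraic stack, both locally of finite type over $S$ and equipped with
morphisms to~$\cZ$. If $U\to\cZ$ is versal at a finite type point $u$, then
$U\times_\cZ\cW\to\cW$ is smooth on an open substack containing the fibre
over~$u$.
\end{lemma}

\begin{proof}
Choose a smooth surjection $W\to\cW$ and an \'etale surjection
$V\to U\times_\cZ W$, with $V$ and $W$ schemes. They are locally of finite type
over $S$ by~\ref{sss:bc}. By~\ref{sss:ft}, it is enough to show that $V\to W$ is
smooth at each finite type point $v$ of the fibre $V_u$.

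Consider a diagram as in~\ref{sss:inf}. Let $A_0\subseteq A$ and
$A'_0\subseteq A'$ be the preimages of $\kappa(u)\subseteq\kappa(v)$. All four
rings are test rings, we have $A'_0=A'\times_AA_0$, and $\Spec A\to U$ factors
through $\Spec A_0$. By~[2](a), the morphisms $\Spec A_0\to U\to\cZ$ and
$\Spec A'\to W\to\cZ$ glue, along their given isomorphism over $A$, to a
morphism $\Spec A'_0\to\cZ$. By versality this lifts to a morphism
$\Spec A'_0\to U$ extending the given one on $\Spec A_0$. Pulling back to
$\Spec A'$, we obtain a $W$-morphism $\Spec A'\to U\times_\cZ W$ extending the
given one on $\Spec A$. Since $V\to U\times_\cZ W$ is \'etale, this lifts to the
required dotted arrow.
\end{proof}

\subsection{Descent of smoothness}

\begin{lemma}\label{lem:descent}
Let $T$ be a Noetherian affine scheme, and let $\cY\to T$ be a quasi-compact,
universally closed, scheme-theoretically dominant morphism from an algebraic
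stack. Let $V$ be an algebraic space locally of finite type over $T$. If
$V\times_T\cY\to\cY$ is smooth, then so is $V\to T$.
\end{lemma}

\begin{proof}
The question is \'etale local on $V$, so we may take $V$ to be a closed
subscheme of $\mathbb A^n_T$, with ideal $I$. Fix $v\in V$, with image $t\in T$.
Since $\cY\to T$ is surjective, the fibre $V_t$ becomes smooth over an extension
of $\kappa(t)$, and hence is smooth. By the Jacobian criterion there are
$g_1,\dots,g_r\in I$ which generate the ideal of $V_t$ in $\mathbb A^n_t$ near
$v$, and whose Jacobian matrix has rank $r$ at~$v$. Let $P$ be a sufficiently
small affine neighbourhood of $v$ in their zero scheme, and replace $V$ by
$V\cap P$. Then $P$ is smooth over $T$, and $V\subseteq P$ is a closed subscheme
with $V_t=P_t$. We show that $V=P$ near~$v$.

Consider the exact sequence
\[
0\to\cJ\to\cO_{P\times_T\cY}\to\cO_{V\times_T\cY}\to0.
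\]
The ideal $\cJ$ is of finite type, because $P$ is Noetherian. As $V\times_T\cY$
is flat over $\cY$, the sequence stays exact on the fibre over any point
$y:\Spec K\to\cY$. If $y$ lies over $t$, then $\cJ$ restricts to zero on this
fibre, since $V_t=P_t$. By Nakayama's lemma, applied over a smooth cover of
$\cY$, the support of $\cJ$ contains no point over~$t$.

This support is closed, and $P\times_T\cY\to P$ is a closed morphism. So after
shrinking $P$ around $v$ we have $\cJ=0$; that is, $P\times_T\cY\to P$ factors
through $V$. But this morphism is scheme-theoretically dominant, because $P$ is
flat over $T$. Thus $V=P$.
\end{proof}

\section{Scheme-theoretic images}\label{sec:images}

In this section $\xi:\cX\to\cF$ is as in Theorem~\ref{thm:main}. We do not
assume Axiom~[2] until Subsection~\ref{subsec:proof}.

\subsection{The definition and its first consequences}

\begin{df}\label{df:image}
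A morphism $\Spec A\to\cF$ from a test scheme is \emph{admissible} if it factors
through a morphism $\Spec B\to\cF$, with $B$ a complete Noetherian local
$\cO_S$-algebra, for which $\cX_B\to\Spec B$ is scheme-theoretically dominant.
More generally, a morphism $T\to\cF$ from an affine scheme of finite type over
$S$ is \emph{admissible} if its pull-back to every test scheme over $T$ is.

The \emph{scheme-theoretic image} of $\xi$ is the following full subcategory
$\cZ\subseteq\cF$. A morphism from an affine scheme to $\cF$ lies in $\cZ$ if it
factors through an admissible morphism. A morphism from an arbitrary scheme lies
in $\cZ$ if all its pull-backs to affine schemes do.
\end{df}

Thus $\cZ$ is fibred in groupoids, and a morphism from a test scheme lies in
$\cZ$ if and only if it is admissible. To prove, for all $T\to\cZ$, a statement
that is Zariski local on $T$ and stable under base change, it suffices to treat
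the admissible morphisms.

\begin{remark}
This is the definition of \cite[Defs.~3.2.5, 3.2.6, 3.2.8]{EG}. There,
admissibility of $T\to\cF$ is tested on the infinitesimal neighbourhoods of the
finite type points of $T$; this is equivalent, as every test scheme over $T$
factors through one of them. On general affine schemes $\cZ$ is defined there as
a pro-category, and identified with its essential image in $\cF$, which is what
we have described. The arguments below are the same whether or not the
homomorphism $B\to A$ is required to be local.
\end{remark}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item $\cZ$ is limit preserving on objects.
\item Let $\cG$ be an algebraic stack locally of finite type over $S$. A
morphism $\cG\to\cF$ factors through $\cZ$ if its pull-back to every test scheme
over $\cG$ does.
\item $\xi$ factors through $\cZ$, and $\cX_T\to T$ is surjective for every
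$T\to\cZ$.
\item If $k$ is a test field and $x\in\cF(k)$ has non-empty fibre $\cX_k$, then
$x\in\cZ(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) holds because a morphism from a cofiltered limit of affine $S$-schemes
to a scheme of finite type over $S$ factors through one of the terms. Part~(2)
follows from~\ref{sss:limits}.

If $\Spec A$ is a test scheme over $\cX$, then $\cX_A\to\Spec A$ has a section,
and so is scheme-theoretically dominant. Taking $B=A$ and applying~(2), we see
that $\xi$ factors through $\cZ$. Taking $B=k$ likewise gives~(4).

For the surjectivity in~(3) we may assume that $T\to\cF$ is admissible. The
morphisms $\cX_B\to\Spec B$ of Definition~\ref{df:image} are surjective
by~\ref{sss:dom}. So the image of $\cX_T\to T$, which is closed, contains every
finite type point of $T$.
\end{proof}

\subsection{Smoothness over the scheme-theoretic image}

\begin{prop}\label{prop:test}
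Let $\cG\to\cF$ be representable by algebraic spaces and locally of finite type.
If $\cG\times_\cF\cX\to\cX$ is smooth, then $\cG_T\to T$ is smooth for every
$T\to\cZ$.
\end{prop}

\begin{proof}
For $B$ as in Definition~\ref{df:image}, the pull-back of $\cG_B\to\Spec B$ to
$\cX_B$ is a base change of $\cG\times_\cF\cX\to\cX$, and so is smooth. By
Lemma~\ref{lem:descent}, $\cG_B\to\Spec B$ is smooth. This proves the
proposition when $T$ is a test scheme.

In general we may assume that $T\to\cF$ is admissible. Let $V\to\cG_T$ be an
\'etale surjection from a scheme, let $v\in V$ be a finite type point, and
consider a diagram as in~\ref{sss:inf} for $V\to T$. Then $\Spec A'$ is a test
scheme, so $V\times_T\Spec A'$ is smooth over $A'$, and the dotted arrow exists.
Hence $V\to T$ is smooth at every finite type point, and so is smooth.
\end{proof}

\begin{cor}\label{cor:minimal}
If $\xi$ factors through a monomorphism $\cF'\into\cF$ which is representable by
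algebraic spaces and locally of finite type, then $\cZ\subseteq\cF'$.
\end{cor}

\begin{proof}
The projection $\cF'\times_\cF\cX\to\cX$ is an isomorphism. So for any
$T\to\cZ$, the monomorphism $\cF'_T\to T$ is smooth by
Proposition~\ref{prop:test}, and hence is an open immersion. The surjection
$\cX_T\to T$ factors through it, so it is an isomorphism.
\end{proof}

\subsection{Algebraicity}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Construction of an atlas.} Let $k$ be a test field and $x\in\cZ(k)$. By
Lemma~\ref{lem:basic}~(1) and Theorem~\ref{thm:artin}, $x$ lifts to a point $u$
of a finite type $S$-scheme $U^x$ with a morphism $U^x\to\cZ$ versal at~$u$. By
Lemmas~\ref{lem:basic}~(3) and~\ref{lem:versal}, the projection
$U^x\times_\cF\cX\to\cX$ is smooth outside a closed subset disjoint from the
fibre over $u$. The image of this subset in $U^x$ is closed and does not
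contain~$u$. After removing it, we may assume that $U^x\times_\cF\cX\to\cX$ is
smooth.

Let $U$ be the disjoint union of the $U^x$ over the isomorphism classes of pairs
$(k,x)$. The morphism $U\to\cF$ lies in $\cZ$ by Lemma~\ref{lem:basic}~(2), and
by construction
\begin{equation}\label{eqn:lifts}\tag{$*$}
\text{every $x\in\cZ(k)$, with $k$ a test field, lifts to $U(k)$.}
\end{equation}
For every $T\to\cZ$, the morphism $U_T\to T$ is smooth, by~\ref{sss:bc} and
Proposition~\ref{prop:test}. It is also surjective: we may assume that $T\to\cF$
is admissible, and then its image is open and contains every finite type point,
by~\eqref{eqn:lifts}.

\smallskip
\emph{Proof of}~(1). Let $\cZ'$ be the full subcategory of $\cF$ consisting of
those $T\to\cF$ for which $U_T\to T$ is smooth and surjective. This condition is
stable under base change and \'etale local on $T$, so $\cZ'$ is a stack. Its
diagonal is a base change of that of $\cF$. We have just shown that
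$\cZ\subseteq\cZ'$. In particular $U\to\cF$ factors through $\cZ'$, and
$U\to\cZ'$ is smooth and surjective by the definition of $\cZ'$. Hence $\cZ'$ is
an algebraic stack, locally of finite presentation over~$S$.

It remains to show that $\cZ'\subseteq\cZ$. By Lemma~\ref{lem:basic}~(2), it is
enough to consider an object $y\in\cZ'(A)$, where $A$ is a test ring. Let $k$ be
the residue field of $A$, and let $x\in\cZ'(k)$ be the restriction of $y$. The
fibre $U_k$ is non-empty, and $\cX_U\to U$ is surjective by
Lemma~\ref{lem:basic}~(3), so $\cX_k$ is non-empty. Thus $x\in\cZ(k)$ by
Lemma~\ref{lem:basic}~(4), and $x$ lifts to $U(k)$ by~\eqref{eqn:lifts}. Since
$U_A\to\Spec A$ is smooth, this lift extends to a section over $\Spec A$.
Therefore $y$ factors through $U$, and so lies in~$\cZ$.

\smallskip
\emph{Proof of}~(2). Let $T\to\cF$ be a morphism from a scheme. By~(1)
and~\ref{sss:bc}, $\cZ_T\to T$ is a monomorphism of algebraic stacks, hence of
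algebraic spaces, and is locally of finite type. It is quasi-compact and
universally closed, because $\cX_T\to T$ has these properties and
$\cX_T\to\cZ_T$ is surjective by Lemma~\ref{lem:basic}~(3). So it is a proper
monomorphism. Such a morphism is representable by schemes
\cite[\sptag{0418}]{Stacks}, and is a closed immersion \cite[18.12.6]{EGA}.

\smallskip
\emph{Proof of}~(3) \emph{and}~(4). Part~(4) is Corollary~\ref{cor:minimal}. The
morphism $\xibar$ exists and is surjective by Lemma~\ref{lem:basic}~(3). It is
the base change of $\xi$ along $\cZ\into\cF$, so it is quasi-compact, and is
proper if $\xi$ is. A closed substack of $\cZ$ through which $\xibar$ factors is
closed in $\cF$ by~(2), and so equals $\cZ$ by~(4). Thus $\xibar$ is
scheme-theoretically dominant.
\end{proof}

\begin{remark}\label{rem:variant}
If a stack $\cF$ satisfies [1] and~[3], then its diagonal is locally of finite
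presentation. This is because a morphism representable by algebraic spaces is
locally of finite presentation if and only if it is limit preserving on objects
\cite[\sptag{06CX}]{Stacks}.

If in addition $\cX$ is an algebraic stack and $\xi:\cX\to\cF$ is proper, then
$\cX$ is automatically locally of finite presentation over $S$. To see this, let
$W\to\cX$ be a smooth surjection from a scheme. The morphism $W\to\cF$ is
locally of finite type. By~[1], every morphism from an affine scheme to $\cF$
factors through a Noetherian scheme, so $W\to\cF$ is locally of finite
presentation. Thus $W\to\cF$ and $\cF\to S$ are limit preserving on objects. So
is their composite \cite[\sptag{06CW}]{Stacks}, and hence $W$ is locally of
finite presentation over~$S$. Theorem~\ref{thm:main} therefore covers both cases
of \cite[Thm.~3.2.34]{EG}.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{The descent step}
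Let $k$ be a field, and let $N=\Spec k[x,y]/(xy)$ be the union of the coordinate
axes $L_1$ and $L_2$.

\begin{example}
Neither dominance nor closedness can be replaced by surjectivity in
Lemma~\ref{lem:descent}. For dominance, take $T=\Spec k[x]/(x^2)$ and
$\cY=V=\Spec k$. For closedness, take $T=N$,
$\cY=L_1\amalg(L_2\setminus\{0\})$ and $V=L_1$, as in \cite[Rem.~3.2.37]{EG}. In
both cases $V\times_T\cY\to\cY$ is an open immersion, while $V\to T$ is not
flat.
\end{example}

\begin{example}
Proposition~\ref{prop:test} cannot be proved by applying
Lemma~\ref{lem:descent} directly to $\cX_T\to T$, since this morphism need not
be scheme-theoretically dominant. Take $S=\Spec k$, $\cF=N$ and
$\cX=L_1\amalg L_2$, and let $T\cong\Spec k[x]/(x^2)$ be the closed subscheme
$x=y$ of $N$. Then $\cX_T$ consists of two reduced points. Nevertheless
$T\to\cF$ lies in $\cZ$, because it factors through the spectrum of
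$B=k[[x,y]]/(xy)$, over which $\xi$ is scheme-theoretically dominant. The proof
descends smoothness to $\Spec B$, and then restricts to~$T$.
\end{example}

\end{document}
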